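\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\title{A simpler proof of local saturation and square everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\ns}{NS}
\DeclareMathOperator{\ult}{Ult}
\newcommand{\p}{\mathcal{P}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\bB}{\mathbb B}
\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
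\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}

\begin{document}

\begin{abstract}
We give a simpler proof of Eskew's theorem that, relative to a huge cardinal, $\square_\kappa$ can hold for every infinite $\kappa$ while every $\ns_{\kappa^+}$ is $\kappa^{++}$-saturated below a stationary set. The stationary set is added together with the clubs that make it saturated, by one closed and linked forcing. After a single preparatory iteration, this forcing can be interleaved directly into Radin forcing.
\end{abstract}

\maketitle

\section{Introduction}

Among the principles that Jensen \cite{Jensen} extracted from the constructible universe, $\diamondsuit$ is flatly opposed to saturation, since $\diamondsuit_\kappa(S)$ yields $2^\kappa$ almost disjoint stationary subsets of $S$. The case of $\square$ is more delicate. Following \cite{Eskew}, call the nonstationary ideal $\ns_\kappa$ \emph{locally saturated} if $\p(S)/\ns_\kappa$ has the $\kappa^+$-c.c.\ for some stationary $S\subseteq\kappa$. By work of Gitik and Shelah \cite{GS}, one can take $S=\kappa$ only when $\kappa=\omega_1$. Eskew showed that square is no obstacle to local saturation, even globally.

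\begin{main}[Eskew \cite{Eskew}]\label{global}
If ZFC is consistent with a huge cardinal, then ZFC $+$ GCH is consistent with the statement that for every infinite cardinal $\kappa$, $\square_\kappa$ holds and $\ns_{\kappa^+}$ is locally saturated.
\end{main}

Earlier, Foreman \cite{Foreman} had obtained saturated ideals on all successor cardinals, and Woodin had obtained local saturation at the successor of one regular cardinal by iterated club shooting, as presented by Foreman and Komj\'ath \cite{FK}. The proof in \cite{Eskew} begins with a forcing of Usuba, which makes almost-huge embeddings send a stationary set to a nonstationary one. Three further rounds add collapses, squares, and local saturation at the first three successors of Mahlo cardinals. Layered ideals on the sets $[\delta]^{<\kappa}$ are carried through these rounds by a generalization of Foreman's duality theorem. The last step uses two Radin forcings, one a projection of the other, and takes the Prikry property from Cummings \cite{Cummings92}.

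We keep the plan of a preparation followed by Radin forcing, but three changes remove most of this machinery.
\begin{enumerate}
\item The stationary set is not fixed in advance. It is added along with the clubs, and the resulting forcing is closed. Thus it needs no preliminary forcing, and it can be interleaved without a projection.
\item The same forcing is linked, and hence so are the lower parts of the Radin forcing. A short combinatorial lemma then preserves saturation. We use neither duality nor layered ideals.
\item Our Radin forcing is guided by a sequence that decreases modulo clubs and so serves all measures at once. It needs only $\alpha^+$-closure above a point $\alpha$. Consequently only one successor of each $\alpha$ has to be prepared, and one iteration suffices.
\end{enumerate}

Many ingredients are borrowed. The club shooting and its absorption are adapted from \cite{FK} and \cite{Eskew}. The use of a generic stationary set was suggested by Usuba's lemma in \cite{Eskew}, and the idea that adding an object and then destroying it can be a closed forcing goes back to Kunen \cite{Kunen}. The collapse is the variant of Shioya's \cite{Shioya} used in \cite{Eskew}. Also from \cite{Eskew} is the idea of using square at the target of an embedding to lift it through the forcing for square at the critical point. The piecewise master conditions are Magidor's \cite{Magidor}. Radin forcing \cite{Radin} with interleaved posets and guiding generics comes from \cite{FW} and \cite{Cummings92}, and our proof of the Prikry property follows the pattern in \cite{Gitik}. Apart from standard material, the only result we quote is Fact~\ref{IY}, due to Ishiu and Yoshinobu. In particular, we prove everything we need about Radin forcing.

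Section~\ref{prelim} collects background. Section~\ref{module} derives the closed forcing for local saturation from a generic embedding. Section~\ref{prep} builds a model with squares and many such embeddings, and Section~\ref{final} carries out the Radin forcing.

\section{Preliminaries}\label{prelim}

\subsection{General forcing facts}
See \cite{Cummings10} for projections, Easton-support iterations and the lifting of embeddings. A poset is \emph{$\kappa$-closed} if descending sequences of length ${<}\kappa$ have lower bounds. For an ordinal $\delta$, consider the game in which two players build a descending sequence of length $\delta$, with Good moving at even stages, limits included. The poset is \emph{$\delta$-strategically closed} if Good has a strategy that always lets her move. A $(\mu+1)$-strategically closed poset adds no $\mu$-sequences of ordinals. A poset is \emph{$\nu$-linked} if it can be colored with $\nu$ colors so that any two conditions of the same color are compatible. Its antichains then have size at most $|\nu|$ in every outer model.

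\begin{fact}[Easton]\label{easton}
If $\lambda$ is regular, $\bP$ is $\lambda$-c.c.\ and $\bQ$ is $\lambda$-closed, then $\bP$ remains $\lambda$-c.c.\ in $V^{\bQ}$, and $\bQ$ adds no ${<}\lambda$-sequences of ordinals to $V^{\bP}$.
\end{fact}

\begin{fact}[See {\cite[\S14]{Cummings10}}]\label{absorb}
If $\kappa<\beta=\beta^{<\kappa}$, $\kappa$ is regular, and $\bP$ is $\kappa$-closed of size ${\leq}\beta$, then $\bP\times\col(\kappa,\beta)$ is forcing-equivalent to $\col(\kappa,\beta)$.
\end{fact}

\begin{lemma}\label{stat}
If $\beta^{<\beta}=\beta$, then $(\beta+1)$-strategically closed forcing preserves stationary subsets of $\beta^+\cap\cof(\beta)$.
\end{lemma}

\begin{proof}
Let $S$ be such a set, $p$ a condition and $\dot C$ a name for a club. Take $N\prec\her_\chi$ of size $\beta$, closed under ${<}\beta$-sequences, containing these objects and a strategy, with $N\cap\beta^+\in S$. Play for $\beta$ moves inside $N$ below $p$, with Good following the strategy and her opponent meeting all dense open sets in $N$. A lower bound forces $N\cap\beta^+\in\dot C$.
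\end{proof}

The next lemma is a version of Foreman's observation \cite{Foreman} that centered forcing preserves saturated ideals.

\begin{lemma}\label{linked}
Suppose $\kappa=\nu^+$ and $\ns_\kappa$ is locally saturated. Then this remains true after $\nu$-linked forcing.
\end{lemma}

\begin{proof}
Let $S$ witness local saturation. By the $\kappa$-c.c., every name for a club is forced to contain some ground model club, so $S$ stays stationary. Suppose $p$ forces that the sets $\dot Z_i\subseteq S$, for $i<\kappa^+$, are stationary with pairwise nonstationary intersections. Let $Z_{i,m}$ be the set of $\delta$ such that some $q\leq p$ of color $m$ forces $\delta\in\dot Z_i$. For each $i$, some $Z_{i,m}$ is stationary, and the same $m$ works for $\kappa^+$ many $i$. Thus $Z_{i,m}\cap Z_{i',m}$ is stationary for some $i\neq i'$. Each member of this set is forced into $\dot Z_i\cap\dot Z_{i'}$ by some extension of $p$. But $p$ forces $\dot Z_i\cap\dot Z_{i'}$ to miss a ground model club.
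\end{proof}

\subsection{Squares}
A sequence of clubs $C_\gamma\subseteq\gamma$, indexed by limit ordinals, is \emph{coherent} if $C_\delta=C_\gamma\cap\delta$ whenever $\delta$ is a limit point of $C_\gamma$. The principle $\square_\mu$ asserts that there is a coherent sequence of length $\mu^+$ with all order types ${\leq}\mu$. Let $\bS_\mu$ be Jensen's forcing to add such a sequence by initial segments of successor length. It has size $2^\mu$, is $(\mu+1)$-strategically closed, and has conditions of arbitrarily large length below $\mu^+$; see \cite{CFM}.

\begin{fact}[Ishiu--Yoshinobu \cite{IY}]\label{IY}
If $\square_\mu$ holds, then every $(\mu+1)$-strategically closed poset is $\mu^+$-strategically closed.
\end{fact}

The following well-known observation is also used in \cite{Eskew}.

\begin{lemma}\label{thin}
If $\square_\beta$ holds in $V$, then $\square_\mu$ holds in every outer model in which $(\beta^+)^V=\mu^+$.
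\end{lemma}

\begin{proof}
Let $\la C_\gamma\ra$ witness $\square_\beta$. In the outer model, take $\la D_i\ra\in\bS_\mu$ of length greater than $\beta$. The clubs $\{\delta\in C_\gamma:\ot(C_\gamma\cap\delta)\in D_{\ot(C_\gamma)}\}$ have order type ${\leq}\mu$, and they cohere because both given sequences do.
\end{proof}

\subsection{Large cardinals}
Let $j:V\to M$ have critical point $\kappa$, with $j(\kappa)=\lambda$. If $M$ is closed under $\lambda$-sequences, $\kappa$ is \emph{huge}. If $M$ is closed under ${<}\lambda$-sequences, $\kappa$ is \emph{almost-huge with target $\lambda$}.

\begin{fact}[See {\cite[\S24]{Kanamori}}]\label{tower}
Whether $\kappa$ is almost-huge with target $\lambda$ depends only on $V_{\lambda+1}$. If it is, there is a witnessing embedding with $j(\lambda)=\sup j[\lambda]<\lambda^+$.
\end{fact}

This embedding is the direct limit of ultrapowers by measures on $[\gamma]^{<\kappa}$ for $\gamma<\lambda$. The bound holds because each ordinal below $j(\lambda)$ is represented by a function from some $[\gamma]^{<\kappa}$ into $\lambda$.

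\section{A closed forcing for local saturation}\label{module}

\begin{theorem}\label{localize}
Let $\kappa<\beta$ be regular and uncountable, with $\beta^{<\kappa}=\beta$ and $\lambda=\beta^+=2^\beta$. Suppose some $\lambda$-c.c.\ poset $\bB$ forces that there are:
\begin{enumerate}
\item a transitive set $N$, closed under ${<}\lambda$-sequences, and an elementary embedding $j:\her_\lambda^V\to N$ with critical point $\kappa$ and $j(\kappa)=\lambda$;
\item a $V$-generic filter for the ${<}\kappa$-support product of $\lambda$ copies of $\col(\kappa,\beta)$.
\end{enumerate}
Then some $\kappa$-closed, $\beta$-linked poset of size ${\leq}\lambda$ forces that $|\beta|=\kappa$ and $\ns_\kappa$ is locally saturated.
\end{theorem}

A \emph{matrix} of \emph{height} $\gamma<\kappa$ is a pair $p=\la a,\la c_\eta:\eta\in\sigma\ra\ra$, where $a:\gamma+1\to\beta$, the \emph{support} $\sigma$ is in $[\lambda]^{<\kappa}$, and each \emph{row} $c_\eta$ is a closed subset of $\gamma+1$, possibly empty. Put $p'\leq p$ if $a'\supseteq a$, $\sigma'\supseteq\sigma$, and $c'_\eta\cap(\gamma+1)=c_\eta$ for $\eta\in\sigma$. Let $p\rest\eta$ be the result of discarding the rows with index ${\geq}\eta$.

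We define posets $\bQ_\xi$, for $\xi\leq\lambda$, from a sequence of $\bQ_\eta$-names $\dot X_\eta$ for subsets of $\kappa$, to be chosen later. $\bQ_\xi$ consists of the matrices $p$ with support $\sigma\subseteq\xi$ such that for each $\eta\in\sigma$, $p\rest\eta\in\bQ_\eta$ and
\[ p\rest\eta\Vdash_{\bQ_\eta}\delta\notin\dot X_\eta\quad\text{whenever }\delta\in c_\eta\text{ and }a(\delta)=0. \]
If $p'\leq p\rest\eta$ in $\bQ_\eta$, then appending the remaining rows of $p$ to $p'$ gives a common extension. So $\bQ_\eta$ is a regular suborder of $\bQ_\xi$. We can always add empty rows or raise the height, and a new top point at which $a$ is nonzero can be put into any row. Thus a generic filter gives a surjection $a:\kappa\to\beta$, a set $A=\{\delta:a(\delta)=0\}$, and clubs $C_\eta$ disjoint from $A\cap X_\eta$.

\begin{lemma}\label{basicQ}
Each $\bQ_\xi$ is $\kappa$-closed and $\beta$-linked. If $\xi<\lambda$, then $|\bQ_\xi|\leq\beta$.
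\end{lemma}

\begin{proof}
Given a descending sequence of length ${<}\kappa$, take unions coordinatewise. If the supremum $\gamma$ of the heights is not attained, also set $a(\gamma)=1$ and put $\gamma$ into every row. By induction on $\eta$, the restriction of the result to $\eta$ is a condition below the restrictions of all terms.

Similarly, if two conditions have the same $a$ and agree on their common rows, their union is a condition. We now use the Engelking--Kar\l owicz coloring. Fix distinct sets $r_\eta\subseteq\beta$ for $\eta<\lambda$. Given $p$, choose $x\in[\beta]^{<\kappa}$ such that the sets $r_\eta\cap x$ for $\eta\in\sigma$ are distinct, and color $p$ by $\la a,x,\{\la r_\eta\cap x,c_\eta\ra:\eta\in\sigma\}\ra$. There are $\beta$ colors, and conditions of the same color agree as required. The bound on size follows from $\beta^{<\kappa}=\beta$.
\end{proof}

Next we show that $\bB$ absorbs $\bQ_\lambda$, however the names are chosen. Let $\bF$ be the poset of arbitrary matrices with one extra row $d$, which contains the height and on which $a$ is nonzero. $\bF$ is dense in a ${<}\kappa$-support product of $\kappa$-closed posets of size ${\leq}\beta$, with one factor for $\la a,d\ra$ and one for each other row. Applying Fact~\ref{absorb} in each coordinate, we see that hypothesis (2) supplies a $V$-generic filter for $\bF$.

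Such a filter gives a function $a$, a club $D$ disjoint from $A=\{\delta:a(\delta)=0\}$, and clubs $S_\eta$ for $\eta<\lambda$. Call the maximal intervals of $\kappa\setminus D$ \emph{gaps}. Define recursively:
\begin{itemize}
\item $G_\xi$ is the set of $p\in\bQ_\xi$ obtained by restricting $\la a,\la C_\eta:\eta<\xi\ra\ra$ to some height and support;
\item $X_\xi=\dot X_\xi^{G_\xi}$, and $C_\xi$ is the result of removing from $S_\xi$ every gap that meets $S_\xi\cap A\cap X_\xi$.
\end{itemize}
Since gaps are open and cover $A$, the set $C_\xi$ is closed and disjoint from $A\cap X_\xi$.

\begin{lemma}\label{generic}
For each $\xi\leq\lambda$, $\bF$ forces that $G_\xi$ is $\bQ_\xi$-generic over $V$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. It suffices to meet every dense open $E\subseteq\bQ_\xi$, since $G_\xi$ is then directed by height and support. Let $f_0\in\bF$, and work in an extension by a generic containing $f_0$. Closing off in $\omega$ steps, find $\gamma\in D$ above the height of $f_0$ and $\sigma\in[\lambda]^{<\kappa}$ containing its support, such that for all $\eta\in\sigma\cap\xi$ and $\delta<\gamma$, the statement $\delta\in\dot X_\eta$ is decided by a member of $G_\eta$ with height ${<}\gamma$ and support contained in $\sigma$.

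Let $f\leq f_0$ be the restriction of $\la a,D,\la S_\eta\ra\ra$ to height $\gamma$ and support $\sigma$. Let $p$ be the restriction of $\la a,\la C_\eta\ra\ra$ to height $\gamma$ and support $\sigma\cap\xi$. Both are in $V$, as $\bF$ is $\kappa$-closed. By induction on $\eta\in\sigma\cap\xi$, using $\gamma\notin A$, $p\rest\eta$ is a condition that decides $\dot X_\eta\cap\gamma$ correctly, and $p\in\bQ_\xi$.

Take $p'\leq p$ in $E$, of height $\gamma'>\gamma$, whose function $a'$ is nonzero at $\gamma'$. Extend $f$ to $f'$ as follows. Use the function $a'$, and add just $\gamma'$ to the extra row. Append to each old row the part above $\gamma$ of the corresponding row of $p'$, if there is one. Copy the rows of $p'$ with index outside $\sigma$.

We claim $f'$ forces $p'\in G_\xi$. In any extension by a generic containing $f'$, we check by induction on $\eta$ in the support of $p'$ that row $\eta$ of $p'$ equals $C_\eta\cap(\gamma'+1)$. By induction, $p'\rest\eta$ lies in the generic filter $G_\eta$. If $\eta\in\sigma$, then $X_\eta\cap\gamma$ has the same value as before, so the same gaps are removed below $\gamma$. The part of the row that was copied from $p'$ is forced by $p'\rest\eta$ to miss $A\cap X_\eta$, so none of it is removed. Since $\gamma,\gamma'\in D$, no gap straddles either point, and the claim follows.
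\end{proof}

\begin{proof}[Proof of Theorem~\ref{localize}]
Fix $\bB$-names for $j$, $N$ and a $V$-generic filter on $\bF$. Once $\la\dot X_\eta:\eta<\xi\ra$ is chosen, we have a $\bB$-name for $G_\xi$. Let $\la\dot Z_\xi:\xi<\lambda\ra$ list, each cofinally often, all sets of at most $\beta$ pairs $\la\check\delta,p\ra$ with $\delta<\kappa$ and $p$ a matrix. At stage $\xi$, replace $\dot Z_\xi$ by $\emptyset$ if it is not a $\bQ_\xi$-name.

Along with the $\dot X_\xi$, we choose $\bB$-names for a descending sequence of conditions $q_\xi\in j(\bQ_\xi)$, for $\xi<\lambda$, such that the following is forced:
\begin{enumerate}
\item[(a)] The function of $q_\xi$ extends $(j\circ a)\cat\la0\ra$.
\item[(b)] For $\eta<\xi$, row $j(\eta)$ of $q_\xi$ meets $\kappa+1$ in $C_\eta\cup\{\kappa\}$.
\item[(c)] $q_\xi$ decides whether $\kappa\in j(\dot Z_\xi)$.
\end{enumerate}
Clauses (a) and (b) imply that $q_\xi\leq j(p)$ for all $p\in G_\xi$. Given $q_\xi$, put
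\[
\dot X_\xi=\begin{cases}\dot Z_\xi&\text{if $1_{\bB}$ forces that $q_\xi\Vdash\kappa\notin j(\dot Z_\xi)$,}\\ \emptyset&\text{otherwise.}\end{cases}
\]
We need only arrange (a) and (b), since a further extension gives (c). At stage $0$, use $(j\circ a)\cat\la 0\ra$, which belongs to $N$. At a limit stage $\xi$, use the closure of $N$ and the $\lambda$-closure of $j(\bQ_\xi)$. At stage $\xi+1$, add $C_\xi\cup\{\kappa\}$ to $q_\xi$ as row $j(\xi)$. This gives a condition. Indeed, each $\delta\in C_\xi\cap A$ is forced out of $\dot X_\xi$ by a member of $G_\xi$, and hence out of $j(\dot X_\xi)$ by $q_\xi$. Also, $q_\xi\Vdash\kappa\notin j(\dot X_\xi)$ by the choice of $\dot X_\xi$.

In an extension by $\bB$, call a listed $\bQ_\lambda$-name $\dot Z$ \emph{active} if $q_\xi\Vdash\kappa\in j(\dot Z)$ for all large $\xi$. Then:
\begin{equation}\tag{$*$}
\text{If $\dot Z$ and $\dot Z'$ are active, then $Z\cap Z'$ is stationary in $V[G_\lambda]$.}
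\end{equation}
For suppose a club $C\in V[G_\lambda]$ misses $Z\cap Z'$. By the $\lambda$-c.c., for all large $\xi$ there is a $\bQ_\xi$-name $\dot C$ for $C$, and some member of $G_\xi$ forces $\dot C$ to be closed and disjoint from $\dot Z\cap\dot Z'$. So $q_\xi$ forces the same about the images under $j$. It also forces $C\subseteq j(\dot C)$, and hence $\kappa\in j(\dot C)$. This is a contradiction.

By (a), the canonical name for $A$ is active. So by $(*)$, some $p_0\in\bQ_\lambda$ forces that $A$ is stationary. The desired poset is $\bQ_\lambda$ below $p_0$. It forces $\lambda=\kappa^+$, so only saturation remains.

Suppose $p$ forces that $\la Z^i:i<\lambda\ra$ is a sequence of stationary subsets of $A$ with pairwise nonstationary intersections. For each $i$, choose $\xi(i)$ such that $\dot Z_{\xi(i)}$ is a name for $Z^i$ involving only conditions below $p$. The first case in the definition of $\dot X_{\xi(i)}$ cannot have occurred, as $C_{\xi(i)}$ would then be disjoint from $Z^i$. So by (c), some $b_i\in\bB$ forces that $\dot Z_{\xi(i)}$ is active. By the $\lambda$-c.c., there is a generic for $\bB$ containing $b_i$ and $b_{i'}$ for some $i\neq i'$. By $(*)$, the two names are realized by $G_\lambda$ as sets with stationary intersection. In particular these sets are nonempty, so $p\in G_\lambda$. This contradicts the choice of $p$.
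\end{proof}

\section{The preparatory model}\label{prep}

The goal of this section is the following.

\begin{theorem}\label{prepthm}
If $\theta$ is huge, then in some forcing extension $W$ there is $Y\subseteq\theta$ such that:
\begin{enumerate}
\item Each $\alpha\in Y\cup\{\theta\}$ is inaccessible, $2^\alpha=\alpha^+$, and $\square_\alpha$ holds.
\item For $\alpha<\beta$ in $Y$, there is an $\alpha^+$-closed, $\beta$-linked poset $\bQ(\alpha,\beta)$ of size ${\leq}\beta^+$ forcing that $|\beta|=\alpha^+$ and $\ns_{\alpha^+}$ is locally saturated.
\item There is an elementary embedding $j:W\to M$ with critical point $\theta$ such that $\her_{\theta^{++}}\subseteq M$ and $\theta\in j(Y)$.
\end{enumerate}
\end{theorem}

\subsection{The collapse}
In this subsection and the next, ``inaccessible'' refers to the original ground model unless we say otherwise. For inaccessible $\mu<\lambda$, consider the triples $\la\delta,\gamma,i\ra$ with $\delta,\gamma$ inaccessible, $\mu\leq\delta\leq\gamma<\lambda$ and $i<\delta$. Let $\bP(\mu,\lambda)$ be the set of partial functions $p$ on these triples such that $p(\delta,\gamma,i)<\gamma$ and, for each inaccessible $\rho\leq\lambda$, fewer than $\rho$ triples in $\dom p$ have $\delta\leq\rho$. The order is reverse inclusion.

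The union of a directed set of fewer than $\mu$ conditions is a condition. Every finite partition of the triples factors $\bP(\mu,\lambda)$ as a product. Fixing $\delta$ and $\gamma$ gives a factor $\col(\delta,\gamma)$. Fixing only $\delta$ gives their ${<}\delta$-support product, which we call $\col(\delta,{<}\lambda)$.

\begin{lemma}\label{knaster}
Suppose that in some outer model, $\lambda$ is regular and the inaccessibles below $\lambda$ form a stationary set. Then in that model, every $\lambda$-sequence from $\bP(\mu,\lambda)$ has two terms whose union is a condition.
\end{lemma}

\begin{proof}
Let the sequence be $\la p_\gamma:\gamma<\lambda\ra$. For inaccessible $\gamma$, the set $p_\gamma\cap V_\gamma$ has size ${<}\gamma$ and so belongs to $V_\gamma$. By Fodor's lemma, it is constant on a stationary set. Take $\gamma<\gamma'$ in that set with $p_\gamma\in V_{\gamma'}$.
\end{proof}

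So if $\lambda$ is Mahlo, $\bP(\mu,\lambda)$ is $\lambda$-c.c.\ and forces $\lambda=\mu^+=2^\mu$. The next lemma is Shioya's term forcing argument \cite{Shioya}, in the form used in \cite{Eskew}.

\begin{lemma}\label{term}
Let $\nu<\lambda$ be inaccessible, and let $k$ be generic for a $\nu$-c.c.\ poset of size ${\leq}\nu$. In $V[k]$, there is a projection $\pi:\bP(\nu,\lambda)^V\to\bP(\nu,\lambda)^{V[k]}$ that preserves domains and unions. It restricts to a projection between the two versions of $\col(\nu,{<}\lambda)$.
\end{lemma}

\begin{proof}
For each inaccessible $\gamma\geq\nu$, list the names for ordinals below $\gamma$, up to equivalence, as $\la\tau_{\gamma,\zeta}:\zeta<\gamma\ra$. For $t=\la\delta,\gamma,i\ra\in\dom p$, let $\pi(p)(t)=\tau^k_{\gamma,p(t)}$. Suppose $q\leq\pi(p)$, and let $\dot q$ be a name for $q$ that is forced to be a condition. By the chain condition, the triples that can be forced into $\dom\dot q$ form the domain of a condition in $V$. Extend $p$ to $p'$ by assigning to each such $t\notin\dom p$ the index of a name that equals $\dot q(t)$ whenever this is defined. Then $\pi(p')\leq q$. The same argument applies within $\col(\nu,{<}\lambda)$.
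\end{proof}

\subsection{The iteration}
Let $j:V\to M$ witness that $\theta$ is huge, and let $U$ be the derived normal measure. By Fact~\ref{tower}, $M$ sees that $\theta$ is almost-huge with target $j(\theta)$. So $U$-almost every $\kappa$ is almost-huge with target $\theta$. Since $M$ sees this too, each such $\kappa$ is almost-huge with target $\lambda$ for $U$-almost all $\lambda$. A diagonal intersection gives a set $X\in U$ of Mahlo cardinals such that $\kappa$ is almost-huge with target $\lambda$ for all $\kappa<\lambda$ in $X$.

Let $Y$ consist of the members of $X$ that are limits of $X$. Then $\theta\in j(Y)$. For $\alpha\in Y\cup\{\theta\}$, let $\alpha^*$ be the least member of $j(X)$ above $\alpha$. Let $\bP_{\theta+1}$ be the Easton-support iteration that forces with
\[ \bP(\alpha,\alpha^*)*\dot\bS_\alpha \]
at each stage $\alpha\in Y\cup\{\theta\}$, and is trivial elsewhere. Let $W=V[G_{\theta+1}]$ be a generic extension.

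For such $\alpha$, the usual factor analysis shows that $\bP_\alpha$ is $\alpha$-c.c., has size ${\leq}\alpha$, and keeps $\alpha$ inaccessible. The part of the iteration after $\bP(\alpha,\alpha^*)$, and each of its initial segments, is $(\alpha+1)$-strategically closed. Hence $\alpha^*=\alpha^+=2^\alpha$ in $W$, and clause (1) of Theorem~\ref{prepthm} holds.

\begin{proof}[Proof of Theorem~\ref{prepthm}(2)]
Fix $\alpha<\beta$ in $Y$, and let $\kappa=\alpha^*$ and $\lambda=\beta^*$. We verify the hypotheses of Theorem~\ref{localize} in $W$. The cardinal arithmetic follows from clause (1).

Let $V_0=V[G_\alpha]$. An embedding from Fact~\ref{tower} lifts through this small forcing to $i:V_0\to M_0$, with critical point $\kappa$, $i(\kappa)=\lambda$, $i(\lambda)=\sup i[\lambda]<\lambda^+$, and $M_0$ closed under ${<}\lambda$-sequences. Write the iteration from $\alpha$ up to $\beta$ as $\bK=\bP(\alpha,\kappa)*\dot\bR$, with generic $k=g*r$. It is $\beta$-c.c.\ and has size ${\leq}\beta$, and $\bR$ is $(\alpha+1)$-strategically closed. Let $h$ be the generic for $\bP(\beta,\lambda)^{V_0[k]}$, and put $W^-=V_0[k][h]$. Then $W$ is a $(\beta+1)$-strategically closed extension of $W^-$, so the two models have the same $\her_\lambda$.

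\medskip\noindent\emph{The poset $\bB$.}
In $V_0$, factor
\[ i(\bP(\alpha,\kappa))=\bP(\alpha,\lambda)=\bP(\alpha,\kappa)\times\col(\alpha,\beta)\times\bP(\beta,\lambda)\times\bB_2. \]
Note that $\col(\kappa,{<}\lambda)$ is a factor of $\bB_2$.

In $V_0[g]$, fix a strategy for Good in $\bR$. The plays of length ${<}\alpha$ that follow it and end with a move of Good form an $\alpha$-closed tree $\bT$ of size ${\leq}\beta$. Taking the last move is a projection from $\bT$ to $\bR$. The poset $\col(\alpha,\beta)$ is the same in $V_0$ and $V_0[g]$, and by Fact~\ref{absorb} it is equivalent in $V_0[g]$ to $\bT\times\col(\alpha,\beta)$. Let $\bB_0\in V_0[k]$ be the quotient of this product by $r$. It has size ${\leq}\beta$, and it adds a play of length $\alpha$ whose moves generate $r$ and whose proper initial segments are in $V_0[g]$.

Let $\pi$ be the projection of Lemma~\ref{term} for $\bK$ and $\nu=\beta$, and let $\bB_1=\pi^{-1}[h]$. Put $\bB=\bB_0\times\bB_1\times\bB_2\in W^-$. If $b\subseteq\bB$ is generic over $W$, then $W^-[b]=V_0[\hat g]$ for some $V_0$-generic $\hat g\subseteq\bP(\alpha,\lambda)$ extending $g$.

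We check that $\bB$ is $\lambda$-c.c.\ in $W$. The inaccessibles between $\beta$ and $\lambda$ have cofinality $\beta$ in $W^-$, and form a stationary set there by the $\lambda$-c.c. By Lemma~\ref{stat}, this set is stationary in $W$. Among $\lambda$ conditions of $\bB$, we may assume that all have the same first coordinate. Lemma~\ref{knaster} then gives two whose remaining coordinates have a union in $\bP(\alpha,\lambda)$. As $\pi$ preserves unions, they are compatible in $\bB$.

\medskip\noindent\emph{Hypothesis (2).}
By Lemma~\ref{term} for $\bP(\alpha,\kappa)$ and $\nu=\kappa$, the poset $\bB_2$ projects to $\col(\kappa,{<}\lambda)$ as computed in $V_0[g]$. This is also the version of $W$, which has no further $\alpha$-sequences. In $W$, every ordinal in $[\beta,\lambda)$ has size $\beta$, so the required product is a factor of it.

\medskip\noindent\emph{Hypothesis (1).}
Work in $W[b]$. By the $\lambda$-c.c.\ of $\bB$ in $W$, any ${<}\lambda$-sequence of ordinals has a name of size ${<}\lambda$. That name is in $W^-$, so the sequence is in $V_0[\hat g]$. By the $\lambda$-c.c.\ of $\bP(\alpha,\lambda)$, it is in $M_0[\hat g]$. Thus $i$ lifts to $i:V_0[g]\to M_0[\hat g]$, and the target is closed under ${<}\lambda$-sequences in $W[b]$. Moreover $\lambda=\alpha^+$ in $W[b]$. Since $\square_\beta$ holds in $W$, Lemma~\ref{thin} shows that $\square_\alpha$ holds in $W[b]$.

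Next we lift through $\bR$. Applying $i$ to each move of the play added by $\bB_0$ gives a play of length $\alpha$ that lies in $M_0[\hat g]$ and follows the image of the strategy. So $i[r]$ has a lower bound. By the closure of $M_0[\hat g]$, the poset $i(\bR)$ is $(\alpha+1)$-strategically closed in $W[b]$, and hence $\lambda$-strategically closed by Fact~\ref{IY}. It has at most $|i(\lambda)|=\lambda$ dense subsets in $M_0[\hat g]$. We can therefore build a generic filter containing the lower bound, and lift to $i:V_0[k]\to M_1$. The model $M_1$ is again closed under ${<}\lambda$-sequences.

Finally we lift through $\bP(\beta,\lambda)^{V_0[k]}$. For inaccessible $\gamma\in(\beta,\lambda)$, let $m_\gamma=\bigcup i[h\cap\bP(\beta,\gamma)]$. This is a condition in $i(\bP(\beta,\gamma))$, since $i(\beta)>\lambda$. For $\gamma<\gamma'$, the part of $m_{\gamma'}$ on the coordinates of $i(\bP(\beta,\gamma))$ is $m_\gamma$. By the chain condition and $i(\lambda)=\sup i[\lambda]$, the poset $i(\bP(\beta,\lambda))$ has at most $\lambda$ maximal antichains in $M_1$, each contained in some $i(\bP(\beta,\gamma))$. We meet them in turn by a descending sequence of conditions, each compatible with every $m_\gamma$, taking unions at limits. At step $\xi$, choose $\gamma>\xi$ so that the current condition $q$ and the next antichain lie in $i(\bP(\beta,\gamma))$. Then extend $q\cup m_\gamma$ within that poset to meet the antichain. The resulting generic filter contains $i[h]$, so we obtain $i:W^-\to M_2$, with $M_2$ closed under ${<}\lambda$-sequences. The restriction of $i$ to $\her_\lambda^{W^-}=\her_\lambda^W$ is as required.
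\end{proof}

\begin{proof}[Proof of Theorem~\ref{prepthm}(3)]
We return to the huge embedding $j$. Write $G_{\theta+1}=G_\theta*g*s$, and let $\chi>\theta^*$ be the next member of $j(Y)$ above $\theta$. The iteration $j(\bP_\theta)$ begins with $\bP_{\theta+1}$. Force over $W$ with the rest of it, and then with $j(\bP(\theta,\theta^*))$ below $\bigcup j[g]$. By the closure of $M$, these forcings are $\chi$-strategically closed, so they add no ${<}\chi$-sequences. We get $j:V[G_\theta*g]\to M^*$, and $M^*$ contains $\her=(\her_{\theta^{++}})^W$ as a subset.

Consider the elementary submodel
\[ \{j(f)(z): z\in\her,\ f\in V[G_\theta*g],\ \dom f=V_\theta^W\}\prec M^*. \]
Collapsing it gives an embedding $i:V[G_\theta*g]\to M'$ with critical point $\theta$, $\her\subseteq M'$ and $\theta\in i(Y)$. This is the ultrapower by the extender $\{\la z,A\ra: z\in\her,\ A\subseteq V_\theta^W,\ z\in j(A)\}$. The extender has size ${<}\chi$, so it belongs to $W$, and $i$ is definable in $W$.

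Each dense open subset of $i(\bS_\theta)$ in $M'$ has the form $i(f)(z)$, where $f$ lists $\theta$ dense open subsets of $\bS_\theta$. Their intersection is dense, so $s$ meets it. Hence $i[s]$ generates an $M'$-generic filter, and $i$ lifts to $W$.
\end{proof}

\section{The final model}\label{final}

From now on, $V$ is a model of the conclusion of Theorem~\ref{prepthm}. We take the underlying set of $\bQ(\alpha,\beta)$ to be a subset of $\beta^+$.

\subsection{Measure sequences}
We define the \emph{nodes of level $\kappa$} by recursion on $\kappa\in Y\cup\{\theta\}$. Write $\kappa_x$ for the level of $x$, and $x<z$ if $\kappa_x<\kappa_z$. Let $N(x,z)$ be the set of nodes strictly between $x$ and $z$, and $N_\kappa\subseteq V_\kappa$ the set of nodes of level ${<}\kappa$.

A \emph{constraint} is a partial function $H$ on pairs $\la x,y\ra$, where $x$ is a node and $\kappa_x<y\in Y$, such that $H(x,y)\in\bQ(\kappa_x,y)$. We say $H'\leq H$ \emph{on} a set $c$ if $H'(x,y)\leq H(x,y)$ whenever both are defined and $\kappa_x\in c$. A \emph{guide} on $\kappa$ is a sequence $F=\la F_\xi:\xi<\kappa^+\ra$ of constraints, each defined on exactly the pairs with $y<\kappa$, such that:
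\begin{enumerate}
\item[(G1)] If $\xi<\xi'$, then $F_{\xi'}\leq F_\xi$ on a club in $\kappa$.
\item[(G2)] For any choice of dense open sets $D(x,y)\subseteq\bQ(\kappa_x,y)$, there are arbitrarily large $\xi$ with $F_\xi(x,y)\in D(x,y)$ for all pairs.
\end{enumerate}

\begin{definition}
The ordinal $\kappa$ is the \emph{trivial} node of level $\kappa$. A \emph{nontrivial} node of level $\kappa$ is a triple $w=\la\kappa,F,\la U_\tau:\tau<\rho\ra\ra$, where $F$ is a guide on $\kappa$, $0<\rho<\kappa^{++}$, and each $U_\tau$ is a $\kappa$-complete ultrafilter on $N_\kappa$ such that the identity function represents $w\rest\tau$ in $\ult(V,U_\tau)$. Here $w\rest0=\kappa$, and $w\rest\tau=\la\kappa,F,\la U_i:i<\tau\ra\ra$ for $\tau>0$.

A set $A$ is \emph{$w$-large} if $A\cap N_\kappa$ belongs to every $U_\tau$. A constraint $H$ is \emph{guided} by $w$ if $F_\xi\leq H$ on a club in $\kappa$ for some $\xi$, and hence for all large $\xi$.
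\end{definition}

Thus $U_0$ is a normal measure concentrating on trivial nodes, and the other $U_\tau$ concentrate on nontrivial nodes. The following two facts come from \L o\'s's theorem, since the ultrapower map $i$ by $U_\tau$ satisfies $i(A)\cap V_\kappa=A$ for $A\subseteq V_\kappa$, and $\kappa\in i(c)$ for clubs $c$.
\begin{enumerate}
\item[(N1)] Suppose $A$ is $w$-large and $H$ is guided by $w$. Then for a $w$-large set of $x$, either $x$ is trivial, or $A$ is $x$-large and $H$ is guided by $x$.
\item[(N2)] Suppose that for each $z\in V_\kappa$, $A_z$ is $w$-large and $H_z$ is guided by $w$. Then for all large $\xi<\kappa^+$, there is a $w$-large set of $x$ such that for all $z\in V_{\kappa_x}$, $x\in A_z$ and $F_\xi\leq H_z$ on $\{\kappa_x\}$.
\end{enumerate}

\begin{lemma}\label{nodes}
There are a nontrivial node $u$ of level $\theta$ and a $\theta$-complete ultrafilter $U$ on $N_\theta$ such that $A\cap N_\theta\in U$ for every $u$-large $A$, and the identity represents $u$ in $\ult(V,U)$.
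\end{lemma}

\begin{proof}
We first build a guide on $\theta$. Since $2^\theta=\theta^+$, we can list the choices of dense open sets as $\la D_\xi:\xi<\theta^+\ra$, each appearing cofinally often. At stage $\xi>0$, write $\xi=\{\eta_i:i<\theta\}$. By (G1) and a diagonal intersection, there is a club $c$ such that whenever $\kappa_x\in c$, the conditions $F_{\eta_i}(x,y)$ for $i<\kappa_x$ decrease as $\eta_i$ increases. For such $x$, use $\kappa_x^+$-closure to choose $F_\xi(x,y)\in D_\xi(x,y)$ below them all. In all other cases, choose any member of $D_\xi(x,y)$.

Let $j:V\to M$ be as in Theorem~\ref{prepthm}(3). Put $u_0=\theta$ and $u_\tau=\la\theta,F,\la U_i:i<\tau\ra\ra$ for $0<\tau<\theta^{++}$, where
\[ U_\tau=\{A\subseteq N_\theta:u_\tau\in j(A)\}. \]
Suppose inductively that $u_\tau$ is a node. It is also a node in $M$, since $\her_{\theta^{++}}\subseteq M$ and $\theta\in j(Y)$. So $U_\tau$ is a $\theta$-complete ultrafilter. The range of the factor map $[f]\mapsto j(f)(u_\tau)$ contains $u_\tau$, $\theta$, and every subset of $V_\theta$. The transitive closure of $\{u_\tau\}$ is a surjective image of $V_{\theta+1}$ in $M$, so it is included in this range. Hence the identity represents $u_\tau$ itself, and the induction continues.

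The filters $\bigcap_{\tau<\rho}U_\tau$ decrease and have size $\theta^+$, so they stabilize at some nonzero $\rho<\theta^{++}$. Take $u=u_\rho$ and $U=U_\rho$.
\end{proof}

\subsection{The forcing}
For nodes $v<w$, or $v=w$, a condition in $\bR(v,w)$ is a triple $p=\la a,A,H\ra$ such that:
\begin{enumerate}
\item $a$ is a finite chain of nodes with least element $v$ and greatest element $w$.
\item $A$ is contained in the union of the sets $N(t,z)$, for $t<z$ consecutive in $a$.
\item $H$ is a constraint, defined on exactly those pairs $x<y$ from $a\cup A$ such that $y$ is trivial and no member of $a$ is strictly between them.
\item Let $t<z$ be consecutive in $a$. If $z$ is trivial, then $A\cap N(t,z)=\emptyset$. Otherwise, $A$ is $z$-large and $H$ is guided by $z$.
\end{enumerate}
Put $q\leq p$ if $a^q\supseteq a^p$, $a^q\cup A^q\subseteq a^p\cup A^p$, and $H^q(x,y)\leq H^p(x,y)$ throughout $\dom H^q$. The extension is \emph{direct} if $a^q=a^p$. When we shrink $A$, we restrict $H$ accordingly. For each nontrivial $z\in a\setminus\{v\}$, (N1) gives a $z$-large set of $x\in A$ that can be \emph{added} to $a$, after suitably shrinking $A$.

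If $x\in a^p$, then $p$ splits as $p\rest[v,x]\cat p\rest[x,w]$, and below $p$ the forcing is the product of $\bR(v,x)$ and $\bR(x,w)$ below these two parts. Call $p$ \emph{basic} if $a^p=\{v,w\}$. For basic $p$ and $x\in A^p$, we also write $p\rest[x,w]$ for the basic condition of $\bR(x,w)$ obtained by restricting $A^p$ and $H^p$. If $w$ is trivial, the basic conditions form a copy of $\bQ(\kappa_v,w)$.

For nontrivial $w$ and $x<w$, let $\bQ_x^w$ be the ultraproduct $\prod_y\bQ(\kappa_x,y)/U_0$, where $U_0$ is the first measure of $w$. It is $\kappa_x^+$-closed. It is also $\kappa_w$-linked: color $\bQ(\kappa_x,y)$ by ordinals below $y$, and use normality.

\begin{lemma}\label{structure}
Let $v<w$.
\begin{enumerate}
\item Every descending sequence of at most $\kappa_v$ basic conditions in $\bR(v,w)$ has a basic lower bound.
\item $\bR(v,w)$ has size ${\leq}\kappa_w^+$, and it can be colored with $\kappa_w$ colors so that conditions of the same color have a common direct extension.
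\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $w$ is nontrivial, and we are given fewer than $\kappa_w$ basic conditions whose values at $\la v,y\ra$ have a lower bound for $U_0$-almost all $y$. Then the conditions have a basic lower bound. To see this, choose $\xi$ and a club on which $F_\xi$ is below all their constraints. Intersect their large sets, keeping only nodes with level in the club and discarding the exceptional $y$. Use the given lower bounds at the pairs $\la v,y\ra$, and $F_\xi$ elsewhere. This proves (1), which is immediate for trivial $w$.

For (2), let $x$ be the penultimate node of $a^p$. Color $p$ by $p\rest[v,x]\in V_{\kappa_w}$ together with the color of $H^p(x,w)$ in $\bQ(\kappa_x,w)$ if $w$ is trivial, and the color of $[H^p(x,\cdot)]$ in $\bQ_x^w$ otherwise. The previous paragraph, applied in $\bR(x,w)$, gives the common extensions. The size bound follows from $2^{\kappa_w}=\kappa_w^+$.
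\end{proof}

\begin{lemma}[Prikry property]\label{prikry}
If $p\in\bR(v,w)$ is basic and $\dot f$ is a name for a function from $\kappa_v$ to $\kappa_v^+$, then some basic extension of $p$ decides all values of $\dot f$.
\end{lemma}

\begin{proof}
For trivial $w$, this is just closure. So let $w=\la\kappa,F,\la U_\tau:\tau<\rho\ra\ra$. By Lemma~\ref{structure}(1), it suffices to decide one name $\dot\zeta$ for an ordinal below $\kappa_v^+$. Color each $\bR(v,x)$ as in Lemma~\ref{structure}(2).

\medskip\noindent\emph{Step 1. There is a basic $p_1\leq p$ with the following property. If $q\leq p_1$ forces $\dot\zeta=i$ and has penultimate node $x\neq v$, then $\ell\cat p_1\rest[x,w]$ forces $\dot\zeta=i$ for some direct extension $\ell$ of $q\rest[v,x]$.}

Fix $x\in N(v,w)$. For a color $m$ and $i<\kappa_v^+$, consider the conditions $q$ with penultimate node $x$ such that $q\Vdash\dot\zeta=i$ and $q\rest[v,x]$ has color $m$. Let $O(x,m,i)$ be the open subset of $\bQ_x^w$ generated by their classes $[H^q(x,\cdot)]$. Let $D_x$ be the set of elements of $\bQ_x^w$ which, for every $\la m,i\ra$, either lie in $O(x,m,i)$ or have no extension in it. There are only $\kappa_x$ pairs $\la m,i\ra$, so $D_x$ is dense open. It contains a maximal antichain, which has size ${\leq}\kappa$ and so belongs to $\ult(V,U_0)$. This antichain is therefore represented by a sequence of maximal antichains of the posets $\bQ(\kappa_x,y)$. By (G2), there is a basic $p_0\leq p$ with $[H^{p_0}(x,\cdot)]\in D_x$ for every $x\in A^{p_0}$.

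Whenever $[H^{p_0}(x,\cdot)]\in O(x,m,i)$, choose a witness $q_{x,m,i}$. Remove trivial nodes from its large set so that $H^{p_0}(x,y)\leq H^{q_{x,m,i}}(x,y)$ whenever the latter is defined. Apply (N2) to $p_0$ and the witnesses, indexed by the triples $\la x,m,i\ra$. We get a basic $p_1\leq p_0$ such that
\[ p_1\rest[x,w]\leq q_{x,m,i}\rest[x,w] \]
for all $x\in A^{p_1}$ and all witnesses at $x$. Now let $q$ be as in the statement, and let $m$ be the color of $q\rest[v,x]$. Then $[H^{p_0}(x,\cdot)]$ has an extension in $O(x,m,i)$, so $q_{x,m,i}$ is defined. Let $\ell$ be a common direct extension of $q\rest[v,x]$ and $q_{x,m,i}\rest[v,x]$.

\medskip
For $t<w$, $s\in\bR(v,t)$ and $i<\kappa_v^+$, let $Z(s,i)$ be the set of $x\in N(t,w)$ for which there is a basic $e_x\in\bR(t,x)$ such that $s\cat e_x\cat p_1\rest[x,w]$ extends $p_1$ and forces $\dot\zeta=i$.

\medskip\noindent\emph{Step 2. If $Z=Z(s,i)$ belongs to some $U_\tau$, then there is a basic $r\in\bR(t,w)$ such that $s\cat r$ extends $p_1$ and forces $\dot\zeta=i$.}

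It suffices to find $r$ with $s\cat r\leq p_1$ such that every $r'\leq r$ has an extension below $e_x\cat p_1\rest[x,w]$ for some $x\in Z$.

Suppose $\tau=0$. Obtain $r$ from $p_1\rest[t,w]$ by discarding the trivial nodes outside $Z$, and replacing the value at $\la t,x\ra$ by that of $e_x$ for each trivial $x\in Z$. Any $r'\leq r$ has an extension in which the node after $t$ is trivial. That node $x$ is in $Z$, and the extension is below $e_x\cat p_1\rest[x,w]$.

Suppose $\tau>0$. The map $x\mapsto e_x$ represents in $\ult(V,U_\tau)$ a basic condition $\la\{t,w\rest\tau\},A^*,H^*\ra$. So $A^*\subseteq A^{p_1}$ is $(w\rest\tau)$-large, and $H^*$ is guided by $w$ and is pointwise below $H^{p_1}$. Define:
\begin{align*}
A_0&=\{z\in A^*: z\text{ is trivial or $A^*$ is $z$-large}\},\\
A_1&=\{x\in Z: x\text{ is nontrivial and }e_x=\la\{t,x\},A^*\cap V_{\kappa_x},H^*\cap V_{\kappa_x}\ra\},\\
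A_2&=\{z\in A^{p_1}\cap N(t,w): A_1\cap V_{\kappa_z}\text{ belongs to some measure of }z\}.
\end{align*}
By \L o\'s's theorem, $A_0$ belongs to the measures before $U_\tau$, $A_1\in U_\tau$, and $A_2$ belongs to the measures after $U_\tau$. Let $r$ have large set $A_0\cup A_1\cup A_2$, with constraint $H^*$ where this is defined and $H^{p_1}$ elsewhere.

Given $r'\leq r$, let $z$ be the least node of $a^{r'}$ above $t$ that is not in $A_0$. If $z\in A_1$, let $x=z$. Otherwise $z\in A_2\cup\{w\}$, so we can add to $r'$ some $x\in A_1$ between $z$ and its predecessor. In either case, all nodes of $a^{r'}$ between $t$ and $x$ are in $A_0$, and $A^*$ is $x$-large. So we still have a condition after intersecting the part of $A^{r'}$ below $x$ with $A^*$. This condition is below $e_x\cat p_1\rest[x,w]$.

\medskip\noindent\emph{Step 3.}
By (N2), shrink $A^{p_1}$ to get a basic $p_2\leq p_1$ such that if $x\in A^{p_2}\cap Z(s,i)$, then $Z(s,i)$ belongs to some $U_\tau$. This is possible because $x\in Z(s,i)$ implies $\la s,i\ra\in V_{\kappa_x}$. Take $q\leq p_2$ deciding $\dot\zeta$, say as $i$, with $|a^q|$ minimal. Suppose $q$ is not basic, and let $t<x<w$ be its last three nodes. By Step 1, $x\in Z(s,i)$ for some direct extension $s$ of $q\rest[v,t]$. So Step 2 applies and gives $r$. After intersecting $A^r$ with $A^{p_2}$, the condition $s\cat r$ extends $p_2$, decides $\dot\zeta$, and has fewer nodes than $q$. This is a contradiction.
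\end{proof}

\begin{corollary}\label{nonew}
Suppose $\bL$ is $\kappa_v$-linked and has size ${\leq}\kappa_v^+$. Then every function from $\kappa_v$ to $\kappa_v^+$ added by $\bL\times\bR(v,w)$ is already added by $\bL$.
\end{corollary}

\begin{proof}
In any outer model, the antichains of $\bL$ have size ${\leq}|\kappa_v|$. So an $\bL$-name for such a function is itself coded by a function from $\kappa_v$ to $(\kappa_v^+)^V$. It therefore suffices to show that $\bR(v,w)$ adds no such functions, and we do this by induction on $\kappa_w$.

Let $\dot f$ be a name and $p$ a condition. If $p$ is basic, apply Lemma~\ref{prikry}. Otherwise, let $x$ be its penultimate node. By Lemma~\ref{structure}(2) and the same coding, in the extension by $\bR(x,w)$ there is an $\bR(v,x)$-name for $f$ coded by a function from $\kappa_x$ to $\kappa_x^+$. By Lemma~\ref{prikry}, some extension of $p\rest[x,w]$ decides this code. So some extension of $p$ forces that $f$ is added by $\bR(v,x)$, and the induction hypothesis applies.
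\end{proof}

Fix $u$ and $U$ from Lemma~\ref{nodes}, and let $v=\min Y$.

\begin{lemma}\label{regular}
$\bR(v,u)$ preserves the regularity of $\theta$.
\end{lemma}

\begin{proof}
Suppose $\gamma<\theta$ and $p$ forces that $\dot f:\gamma\to\theta$ is cofinal. For each $\delta<\gamma$, take a maximal antichain below $p$ deciding $\dot f(\delta)$. By Lemma~\ref{structure}(2), we can list $p$ and all members of these antichains as $\la q_z:z<\theta\ra$. Apply (N2) to their large sets and constraints, obtaining $\xi$ and a $u$-large set $A$.

Let $i$ be the ultrapower embedding by $U$. The ultrapower computes $\bR(v,u)$ correctly. Let $r\in\bR(u,i(u))$ be its basic condition given by the part of $i(A)$ above $u$ and the restriction of $i(F_\xi)$. Since $U$ contains the $u$-large sets, $u\in i(A)$. By the choice of $A$ and $\xi$, it follows that $q_z\cat r\leq i(q_z)$ for every $z<\theta$. Hence $p\cat r$ forces that all values of $i(\dot f)$ are below $\theta$. But $p\cat r\leq i(p)$, which forces that $i(\dot f)$ is cofinal in $i(\theta)$.
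\end{proof}

\subsection{Proof of Theorem~\ref{global}}
Let $G\times g$ be generic for $\bR(v,u)\times\col(\omega,v)$. Let $C\subseteq\theta$ be the set of levels of the nodes other than $u$ that occur in some $a^p$ with $p\in G$. Since nodes can be added, $C$ is unbounded, and the level of each nontrivial node that occurs is a limit point of $C$. Also, $C$ is closed. For if $\gamma>v$ is not the level of a member of $a^p$, then shrinking $A^p$ forces that $C$ is bounded below $\gamma$. In particular, successor points of $C$ come from trivial nodes.

Let $\alpha<\beta<\gamma$ be consecutive points of $C$, and let $x$ be the node of level $\alpha$. Below a condition in $G\times g$, the forcing factors as
\[ \bL\times\bQ(\alpha,\beta)\times\bQ(\beta,\gamma)\times\bR(\gamma,u),\qquad\text{where }\bL=\col(\omega,v)\times\bR(v,x). \]
The poset $\bL$ is $\alpha$-linked and has size ${\leq}\alpha^+$. The last three factors together are $\bR(x,u)$ below a condition. Throughout, $\alpha^+$ and $\beta^+$ are computed in $V$.

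\medskip\noindent\emph{Cardinals and squares.}
By Corollary~\ref{nonew}, every function from $\alpha$ to $\alpha^+$ is added by $\bL$. So $\alpha^+$ is preserved, and $2^{|\alpha|}=\alpha^+$ in $V[G][g]$. With Lemma~\ref{regular}, this shows that $\theta$ remains inaccessible. The ordinals in $(\alpha^+,\beta]$ are collapsed, and $v$ becomes countable. Therefore the infinite successor cardinals below $\theta$ in $V[G][g]$ are exactly the ordinals $\alpha^+$ for $\alpha\in C$, and GCH holds below $\theta$. Since $\square_\alpha$ holds in $V$ for each $\alpha\in C$, Lemma~\ref{thin} gives $\square_\mu$ for every infinite cardinal $\mu<\theta$ of $V[G][g]$.

\medskip\noindent\emph{Local saturation.}
Let $\kappa=\alpha^+$ and $\lambda=\beta^+$, so that $\lambda$ is the successor of $\kappa$ in the final model. We add the four factors one at a time.

First, $\bQ(\alpha,\beta)$ adds a stationary $S\subseteq\kappa$ such that $\p(S)/\ns_\kappa$ is $\lambda$-c.c. Thus the iteration $\bQ(\alpha,\beta)*\p(\dot S)/\ns_\kappa$ is $\lambda$-c.c.\ in $V$.

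Second, $\bQ(\beta,\gamma)$ is $\lambda$-closed in $V$. By Fact~\ref{easton}, it preserves the $\lambda$-c.c.\ of this iteration, and it adds no subsets of $\kappa$ to $V^{\bQ(\alpha,\beta)}$. So the algebra $\p(S)/\ns_\kappa$ is unchanged and is still $\lambda$-c.c.

Third, the product of these two factors is $\gamma$-linked and has size ${\leq}\gamma^+$. By Corollary~\ref{nonew}, $\bR(\gamma,u)$ adds no further subsets of $\gamma$, and hence no $\lambda$-sequences of subsets of $\kappa$.

Finally, $\bL$ is $\alpha$-linked, so it preserves local saturation by Lemma~\ref{linked}.

Hence $V_\theta$ of $V[G][g]$ is a model of ZFC $+$ GCH in which, for every infinite cardinal $\mu$, $\square_\mu$ holds and $\ns_{\mu^+}$ is locally saturated. \qed

\end{document}
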